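\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\Zc}[1]{\overline{#1}{}^{\circ}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Flag}{Flag}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Singularity of maximal amenable subgroups]{A short proof of singularity for maximal amenable subgroups of arithmetic groups}
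\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By applying Furstenberg's lemma to the common part of two invariant measures, we give a short proof of the theorem of Alekseev and Carderi that commensurably maximal amenable subgroups of $S$-arithmetic groups are singular. We also recover their classification of these subgroups, and extend singularity to arbitrary linear groups over number fields.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the largest amenable subgroups of an arithmetic group and the measures they preserve. Amenable linear groups in characteristic zero are virtually solvable by a theorem of Tits \cite{Tits}, and maximal amenable subgroups of real semisimple groups were studied by Moore \cite{Moore}. The arithmetic case was settled up to commensurability by Alekseev and Carderi \cite{AC}, whose main theorem says that the resulting subgroups are singular. Our purpose is to give a short proof of that theorem. Their two classification results follow from the same lemmas, so we prove them as well.

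Fix a number field $K$, a non-empty and possibly infinite set $S$ of places, and a connected $K$-group $\mf G$. A $K$-subgroup is $S$-amenable if its points over each completion $K_v$, $v\in S$, form an amenable group. Such subgroups are considered up to inclusions which are cocompact at all places of $S$. The maximal representatives of the maximal classes are called $S$-cocompactly maximal amenable (Definition \ref{def:cma}). They are described by parabolic subgroups and $S$-ample tori (Definition \ref{def:ample}).

\begin{ThmA}[{\cite{AC}}; see Theorem \ref{thm:classification}]\label{A}
Every $S$-cocompactly maximal amenable subgroup of $\mf G$ has an $S$-cocompact subgroup $\mf T\ltimes\mf U$, where $\mc N_{\mf G}(\mf U)$ is a $K$-parabolic subgroup with Levi decomposition $\mf L\ltimes\mf U$ and $\mf T$ is an $S$-ample torus of $\mf L$. The normalizer of any such group $\mf T\ltimes \mf U$ is $S$-cocompactly maximal amenable.
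\end{ThmA}

For the next two theorems, assume that $S$ contains every Archimedean place $v$ for which $\mf G(K_v)$ is not compact. Let $\Gamma=\mf G(K(S))$ be the group of $S$-integral points.

\begin{ThmA}[{\cite{AC}}; see Proposition \ref{prop:correspondence}]\label{B}
The commensurably maximal amenable subgroups of $\Gamma$ are exactly the groups $\mf H(K(S))$ with $\mf H\leqslant\mf G$ an $S$-cocompactly maximal amenable subgroup.
\end{ThmA}

The main theorem concerns the following strengthening of maximal amenability.

\begin{Def*}
An amenable subgroup $\Lambda$ of a countable group $\Delta$ is \textbf{singular} if $\Delta$ acts continuously on a compact space in such a way that $\gamma_*\mu\perp\mu$ for every $\Lambda$-invariant probability measure $\mu$ and every $\gamma\in\Delta\setminus\Lambda$.
\end{Def*}

This notion is due to Boutonnet and Carderi, who proved that $L\Lambda$ is then a maximal amenable von Neumann subalgebra of $L\Delta$ \cite[Theorem A]{BC}. They found singular subgroups in hyperbolic groups, in groups acting on trees and in lattices of real semisimple groups. Further examples were given by Jiang and Nowak \cite{JN}.

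\begin{ThmA}[{\cite{AC}}; see Theorem \ref{thm:singular}]\label{C}
If $\mf H\leqslant\mf G$ is $S$-cocompactly maximal amenable, then $\Lambda=\mf H(K(S))$ is singular in $\Gamma$. Consequently $L\Lambda$ is maximal amenable in $L\Gamma$.
\end{ThmA}

The proof in \cite[Section 4.1]{AC} is the only earlier one we know. Starting from the classification, it locates the invariant measures on the Furstenberg boundaries. It uses the almost algebraicity of stabilizers of measures, the smoothness of algebraic actions, an ergodic decomposition, and a study of the orbits of a centralizer on a fixed point set. We replace all of this by one elementary statement (Proposition \ref{prop:key}):
\begin{quote}
\emph{If two subgroups of $\Gamma$ preserve probability measures on $\prod_{v\in S}\Flag(K_v^n)$ which are not mutually singular, then the identity components of their Zariski closures generate a solvable group.}
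\end{quote}
To prove it, we take a non-zero measure lying below both measures and a smallest projective subspace which it charges. This one subspace is virtually preserved by both groups, and both act boundedly on it. We never need to know where the measures live. Theorem \ref{C} follows by applying the statement to $\Lambda$ and $\gamma\Lambda\gamma^{-1}$. The same argument shows that commensurably maximal amenable subgroups are singular in every subgroup of $\mf{GL}_n(K)$ (Theorem \ref{thm:linear}).

Several ingredients are borrowed. Lemma \ref{lem:furstenberg} is a variant of Furstenberg's lemma \cite{Fur}, proved by his method. A minimal dimension argument also occurs in \cite{AC}, for subvarieties of an orbit closure. For a single group, Proposition \ref{prop:key} is essentially Shalom's proof that amenable linear groups are virtually solvable \cite{Shalom}, a version of which appears in \cite[Section 4]{AC}. On the algebraic side, the use of a parabolic subgroup, of approximation of tori, and of the density of integral points in the anisotropic part follows \cite{AC}. What we add is the use of a common minorant to treat two groups at once. For results of a similar flavour about stationary measures, see \cite{KZ}.

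One point in the definitions needs a correction. In \cite{AC}, a representative of a maximal class is required to be maximal under inclusion of algebraic groups. It is then identified with $\mc N_{\mf G}(\mf T\ltimes\mf U)$, and singularity is proved for these normalizers. Because of components without $K$-points this identification can fail, and with the literal definition so can Theorem \ref{C} (Example \ref{ex:components}). We therefore test maximality on $K$-points. This covers all the normalizers, and it loses no case in which the conclusion of Theorem \ref{C} is true (Remark \ref{rem:sharp}).

\section{Preliminaries and notation}

We write $\ms R$ for the set of places of $K$ and $\ms R_\infty$ for the Archimedean ones. The ring $K(S)$ consists of the $x\in K$ with $|x|_v\leqslant1$ for all $v\notin S\cup\ms R_\infty$. We fix a $K$-embedding $\mf G\leqslant\mf{GL}_n$ and put $\mf H(K(S))=\mf H\cap\mf{GL}_n(K(S))$ for $\mf H\leqslant \mf G$.

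The symbols $\mc R$, $\mc R_u$, $\mc Z$ and $\mc N$ stand for the solvable radical, the unipotent radical, the center and the normalizer. For a $K$-torus $\mf T$ we write $\mf T=\mf T_d\mf T_a$ for the decomposition into $K$-split and $K$-anisotropic parts, and $\mf T_v$ for the maximal $K_v$-split subtorus. For $\Delta\leqslant\mf{GL}_n(K)$, the identity component of the Zariski closure is denoted by $\Zc\Delta$. It is a $K$-group, and it does not change if $\Delta$ is replaced by a subgroup of finite index. The group $\mf G$ counts as a parabolic subgroup of itself.

Besides textbook structure theory \cite{Borel} and Levi decompositions \cite[0.8]{BT65}, we use four classical facts. None of them enters the proof of Proposition \ref{prop:key}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} Let $k=K_v$ and let $\mf H$ be a $k$-group. Then $\mf H(k)$ is amenable if and only if $\mf H/\mc R(\mf H)$ has $k$-rank zero, if and only if $(\mf H/\mc R(\mf H))(k)$ is compact \cite[I.1.6.3, I.2.3.6]{Mar}. For a $k$-subgroup $\mf F$, the space $\mf H(k)/\mf F(k)$ is compact if and only if $\mf F$ contains a maximal connected $k$-split solvable subgroup of $\mf H$ \cite[9.3]{BT65}.

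\item\label{F2} In a connected reductive $K$-group, the normalizer of a non-trivial unipotent $K$-subgroup lies in a proper $K$-parabolic subgroup \cite[3.1]{BT71}. The Levi $K$-subgroups of $K$-parabolic subgroups are the centralizers of $K$-split tori \cite[4.15, 4.16]{BT65}. Hence a connected solvable $K$-subgroup lying in no proper $K$-parabolic subgroup is a torus whose $K$-split part is central.

\item\label{F3} (Dirichlet's unit theorem for tori.) If $\mf T$ is a $K$-anisotropic torus and $S'\supseteq\ms R_\infty$ is finite, then $\mf T(K(S'))$ is cocompact in $\prod_{v\in S'}\mf T(K_v)$ \cite[Theorem 5.7]{PR}.

\item\label{F4} Given a place $v$, every connected semisimple $K$-group contains a $K$-torus of the same $K_v$-rank \cite[\S7.1, Corollary 3]{PR}.
\end{enumerate}

\section{$S$-amenable algebraic subgroups}

In this section $S\subseteq\ms R$ is any non-empty set.

\begin{Def}\label{def:cma}
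A $K$-subgroup $\mf H\leqslant\mf G$ is $S$-\textbf{amenable} if $\mf H(K_v)$ is amenable for all $v\in S$. A $K$-subgroup $\mf F\leqslant\mf H$ is $S$-\textbf{cocompact} if $\mf H(K_v)/\mf F(K_v)$ is compact for all $v\in S$. For $S$-amenable subgroups, write $\mf H\preceq\mf H'$ if $\mf H\cap\mf H'$ is $S$-cocompact in $\mf H$.

An $S$-amenable subgroup $\mf H$ has \textbf{maximal class} if $\mf H\preceq\mf H'$ implies $\mf H'\preceq\mf H$. It is $S$-\textbf{cocompactly maximal amenable} if, in addition, no $S$-amenable $\mf H'\leqslant\mf G$ satisfies $\mf H(K)\subsetneq\mf H'(K)$.
\end{Def}

It is convenient to work with the smallest member of each class. Let $\mf H$ be $S$-amenable. Define its \textbf{core} $\mf H^\flat$ to be the smallest $K$-subgroup which contains, for every $v\in S$, all connected $K_v$-split solvable subgroups of $\mf H$. The core is normalized by $\mf H(K)$, and the operation $\mf H\mapsto\mf H^\flat$ is monotone and idempotent.

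\begin{Lemma}\label{lem:core}
Let $\mf H$ be $S$-amenable, and write $\mc R(\mf H)=\mf T\ltimes\mf U$ with $\mf T$ a $K$-torus and $\mf U$ unipotent. Then $\mf H^\flat=\mf T^\flat\ltimes\mf U$. This group is connected and solvable, and it is the smallest $S$-cocompact $K$-subgroup of $\mf H$.
\end{Lemma}
\begin{proof}
Let $v\in S$. Since $(\mf H/\mc R(\mf H))(K_v)$ is compact, every connected $K_v$-split solvable subgroup of $\mf H$ lies in $\mc R(\mf H)$. So $\mf T_v\ltimes\mf U$ is the largest such subgroup. This gives the formula, with $\mf T^\flat$ the smallest $K$-subtorus containing all the $\mf T_v$. The last assertion follows from \ref{F1}.
\end{proof}

Thus $\mf H\preceq\mf H'$ means $\mf H^\flat\leqslant(\mf H')^\flat$. So $\mf H$ has maximal class exactly when $\mf H^\flat$ is a \textbf{maximal core}, that is, maximal among the cores of $S$-amenable subgroups of $\mf G$. By dimension, every core lies in a maximal one. We will use maximality of a core $\mf B$ in the following form:
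\begin{equation}\label{eq:max}
\text{if $\mf M\geqslant\mf B$ is $S$-amenable, for instance a solvable $K$-subgroup of $\mf G$, then $\mf M^\flat=\mf B$.}
\end{equation}

\begin{Lemma}\label{lem:normalizer}
The normalizer of a maximal core is $S$-cocompactly maximal amenable. Every $S$-cocompactly maximal amenable subgroup $\mf H$ satisfies $\mf H(K)=\mc N_{\mf G}(\mf H^\flat)(K)$.
\end{Lemma}
\begin{proof}
Let $\mf B$ be a maximal core, $\mf N=\mc N_{\mf G}(\mf B)$, and $\mf D$ the derived group of a Levi $K$-subgroup of $\mf N^\circ$. Given $v\in S$, choose a $K$-torus $\mf F\leqslant\mf D$ of the same $K_v$-rank by \ref{F4}. The group $\mf F\mf B$ is solvable, so $\mf F_v\leqslant(\mf F\mf B)^\flat=\mf B\leqslant\mc R(\mf N)$. As $\mf D\cap\mc R(\mf N)$ is finite, $\rk_{K_v}\mf D=0$. Hence $\mf N$ is $S$-amenable by \ref{F1}, and its core is $\mf B$.

If $\mf H'$ is $S$-amenable and $\mf H'(K)\supseteq\mf N(K)$, then $\mf H'\geqslant\mf B$, because $\mf B(K)$ is Zariski dense in $\mf B$. So $\mf B$ is the core of $\mf H'$, and $\mf H'(K)\subseteq\mf N(K)$. This proves the first assertion. The second follows since $\mf H(K)$ normalizes $\mf H^\flat$.
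\end{proof}

We recall a standard property of parabolic subgroups.

\begin{Lemma}\label{lem:parabolic}
If $\mf P\leqslant\mf G$ is parabolic, then every connected solvable subgroup of $\mf G$ containing $\mc R_u(\mf P)$ lies in $\mf P$.
\end{Lemma}
\begin{proof}
It suffices to treat a Borel subgroup $\mf Q\geqslant\mc R_u(\mf P)$ over the algebraic closure. After dividing by $\mc R_u(\mf G)$, we may assume that $\mf G$ is reductive. Choose a maximal torus of $\mf G$ in $\mf P\cap\mf Q$. If a root $\alpha$ of $\mf Q$ were not a root of $\mf P$, then $-\alpha$ would be a root of $\mc R_u(\mf P)$, hence of $\mf Q$. This is impossible.
\end{proof}

The $S$-integral points of a maximal core $\mf B=\mf T\ltimes\mf U$ need not be Zariski dense in it. We will see that their closure does contain
\[
\mf B_a:=(\mf T_a)^\flat\ltimes\mf U .
\]
Since $\mf T=\mf T^\flat$ and $\mf T_v=\mf T_d(\mf T_a)_v$ for all $v$, we have $\mf B=\mf T_d\mf B_a$. The next proposition shows that the missing split torus does no harm.

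\begin{Prop}\label{prop:rigid}
Let $\mf B=\mf T\ltimes\mf U$ be a maximal core.
\begin{enumerate}
\item\label{rigid1} There is a $K$-parabolic subgroup $\mf P\geqslant\mf B$ such that $\mc R_u(\mf P)=\mf U$ and such that $\mf B$ and $\mc R(\mf P)$ contain the same $K$-split tori.
\item\label{rigid2} If $\gamma\in\mf G(K)$ and the group generated by $\mf B_a$ and $\gamma\mf B_a\gamma^{-1}$ is solvable, then $\gamma$ normalizes $\mf B$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\mf P$ be minimal among the $K$-parabolic subgroups containing $\mf B$. By \ref{F2}, the image of $\mf B$ in the semisimple group $\mf P/\mc R(\mf P)$ is a $K$-anisotropic torus. So $\mc R(\mf P)$ contains $\mf U$ and the $K$-split tori of $\mf B$. In the other direction, $\mc R_u(\mf P)$ and the $K$-split tori of $\mc R(\mf P)$ lie in $(\mf B\,\mc R(\mf P))^\flat$, which is $\mf B$ by \eqref{eq:max}. This proves \ref{rigid1}.

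Let $\mf M$ be a connected solvable $K$-subgroup of $\mf G$ containing $\mf B_a$. By Lemma \ref{lem:parabolic}, $\mf M\leqslant\mf P$. Hence $\mf M$ lies in a connected solvable $K$-subgroup containing $\mf B=\mf T_d\mf B_a$, namely $\mf M\,\mc R(\mf P)$. Now start from the group in \ref{rigid2} and enlarge it in this way twice, first for $\mf B$ and then for the maximal core $\gamma\mf B\gamma^{-1}$. We obtain a solvable $K$-subgroup containing both. By \eqref{eq:max}, both are equal to its core.
\end{proof}

This is all the structure theory needed for singularity. The rest of the section proves Theorem \ref{A} and is not used in Section \ref{sec:points}.

\begin{Def}[\cite{AC}]\label{def:ample}
A $K$-torus $\mf T$ in a connected reductive $K$-group $\mf L$ is $S$-\textbf{ample} if $\rk_K\mf T=\rk_K\mc Z(\mf L)$, it is $S$-cocompact in $\mc N_{\mf L}(\mf T)$, and it has no proper $S$-cocompact $K$-subgroup.
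\end{Def}

The last two conditions say together that $\mc N_{\mf L}(\mf T)$ is $S$-amenable with core $\mf T$.

\begin{Thm}\label{thm:classification}
The maximal cores of $\mf G$ are exactly the groups $\mf T\ltimes\mf U$, where $\mf L\ltimes\mf U$ is a Levi decomposition of a $K$-parabolic subgroup $\mf P$ and $\mf T$ is an $S$-ample torus of $\mf L$.
\end{Thm}
\begin{proof}
Let $\mf B=\mf T\ltimes\mf U$ be a maximal core. Take $\mf P$ from Proposition \ref{prop:rigid} and a Levi $K$-subgroup $\mf L$ of $\mf P$ containing $\mf T$. Then $\rk_K\mf T=\rk_K\mc R(\mf P)=\rk_K\mc Z(\mf L)$. The group $\mc N_{\mf L}(\mf T)$ normalizes $\mf B$. By Lemma \ref{lem:normalizer} it is $S$-amenable, and its core lies between $\mf T^\flat=\mf T$ and $\mf B\cap\mf L=\mf T$. So $\mf T$ is $S$-ample.

Conversely, let $\mf T$ be $S$-ample in $\mf L$, so that $\mf T\ltimes\mf U$ is a core. Suppose that $\mf T$ lies in a proper $K$-parabolic subgroup of $\mf L$. Then it lies in a Levi $K$-subgroup of it, so by \ref{F2} it commutes with a $K$-split torus of dimension greater than $\rk_K\mc Z(\mf L)$. That torus lies in $\mc N_{\mf L}(\mf T)^\flat=\mf T$, contradicting the rank condition.

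Now let $\mf B'\geqslant\mf T\ltimes\mf U$ be a core. By Lemma \ref{lem:parabolic}, $\mf B'=\mf T'\ltimes\mf U$ with $\mf T'=\mf B'\cap\mf L$ connected and solvable. Since $\mf T'\geqslant\mf T$, the previous paragraph and \ref{F2} show that $\mf T'$ is a torus. Hence $\mf T'=(\mf T')^\flat\leqslant\mc N_{\mf L}(\mf T)^\flat=\mf T$.
\end{proof}

A parabolic subgroup is the normalizer of its unipotent radical. So Theorem \ref{A} follows from this and Lemmas \ref{lem:core} and \ref{lem:normalizer}.

\section{$S$-integral points}\label{sec:points}

From now on, $\mf G(K_v)$ is compact for every $v\in\ms R_\infty\setminus S$, and $\Gamma=\mf G(K(S))$. Call a subgroup of $\mf{GL}_m(K)$ \textbf{bounded at} $v$ if it is relatively compact in $\mf{GL}_m(K_v)$. This property is preserved by $K$-morphisms of algebraic groups. The group $\Gamma$ and its $\mf G(K)$-conjugates are bounded at every $v\notin S$.

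\begin{Lemma}\label{lem:dense}
If $\mf B=\mf T\ltimes\mf U$ is a maximal core, then the Zariski closure of $\mf B(K(S))$ contains $\mf B_a$.
\end{Lemma}
\begin{proof}
For $v\in S$, apply \ref{F3} with $S'=\ms R_\infty\cup\{v\}$. It shows that $\mf T_a(K_v)$ is the product of $\mf T_a(K(S))$ and a compact set. So the Zariski closure of $\mf T_a(K(S))$ is $S$-cocompact in $\mf T_a$, and it contains $(\mf T_a)^\flat$. If $u\in\mf U(K)$, then $u^j=\exp(j\log u)$ is integral for all multiples $j$ of some positive integer, and the Zariski closure of these powers contains $u$. Finally, $\mf U(K)$ is Zariski dense in $\mf U$.
\end{proof}

\begin{Lemma}\label{lem:kronecker}
If every cyclic subgroup of $\Delta\leqslant\mf{GL}_m(K)$ is bounded at every place, then $\Delta$ is finite.
\end{Lemma}
\begin{proof}
Each $g\in\Delta$ is diagonalizable, because its powers are bounded at an Archimedean place. Its eigenvalues have absolute value one at all places, so they are roots of unity by Kronecker's theorem. Their degrees are at most $m[K:\mb Q]$, so their orders are bounded. Thus $\Delta$ has finite exponent, and it is finite by Burnside's theorem.
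\end{proof}

\begin{Cor}\label{cor:amenable}
If $\mf H\leqslant \mf G$ is $S$-amenable, then a finite index subgroup of $\mf H(K(S))$ lies in $\mf H^\flat$. In particular, $\mf H(K(S))$ is amenable.
\end{Cor}
\begin{proof}
The group $\mf H/\mc R(\mf H)$ and the torus $\mc R(\mf H)/\mf H^\flat$ have compact groups of $K_v$-points for all $v\in S$. Apply Lemma \ref{lem:kronecker} to the image of $\mf H(K(S))$ in the first, and then to the image of $\mc R(\mf H)(K(S))$ in the second.
\end{proof}

We now come to the measure-theoretic part. The point of the following form of Furstenberg's lemma is that the subspace $W$ depends only on $\nu$, and not on the group.

\begin{Lemma}\label{lem:furstenberg}
Let $V$ be a finite-dimensional vector space over a local field and $\nu\neq0$ a finite Borel measure on $\mb P(V)$. Let $W\subseteq V$ be a subspace of least dimension with $c:=\nu(\mb P(W))>0$. Suppose that $\Delta\leqslant\mathrm{GL}(V)$ preserves a probability measure $\mu\geqslant\nu$. Then the stabilizer of $W$ in $\Delta$ has finite index, and its image in $\mathrm{PGL}(W)$ is relatively compact.
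\end{Lemma}
\begin{proof}
Replace $\nu$ by its restriction to $\mb P(W)$. It has mass $c$ and vanishes on the proper projective subspaces of $\mb P(W)$. If $g_1,\dots,g_r\in\Delta$ and the spaces $g_iW$ are distinct, then the measures $(g_i)_*\nu$ are mutually singular and all lie below $\mu$. So $rc\leqslant1$, which proves the first assertion.

The group $\mathrm{PGL}(W)$ is an open subset of the compact space $\mb P(\End W)$. If the second assertion fails, there are $g_i$ in the stabilizer whose images converge to the class of a non-zero, non-invertible $a\in\End W$. Put $Y=\mb P(aW)$. For $x\in\mb P(W)\setminus\mb P(\ker a)$, and hence for $\nu$-almost every $x$, we have $g_ix\to ax\in Y$. Also $\nu(g_i^{-1}Y)=0$ for all $i$. So for every open set $O\supseteq Y$,
\[
\mu(O\setminus Y)=\mu\big(g_i^{-1}(O\setminus Y)\big)\geqslant\nu(g_i^{-1}O)\longrightarrow c .
\]
This is absurd, because $\mu(O\setminus Y)$ tends to $0$ as $O$ decreases to $Y$.
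\end{proof}

Let $\Flag(K_v^n)$ be the space of complete flags in $K_v^n$. The group $\mf{GL}_n(K)$ acts diagonally on the compact metrizable space
\[
X_S=\prod_{v\in S}\Flag(K_v^n).
\]

\begin{Prop}\label{prop:key}
Let $\Lambda_1,\Lambda_2\leqslant\mf{GL}_n(K)$ be bounded at every $v\notin S$. Suppose that they preserve probability measures $\mu_1,\mu_2$ on $X_S$, respectively, which are not mutually singular. Then the group $\mf M$ generated by $\Zc{\Lambda_1}$ and $\Zc{\Lambda_2}$ is solvable.
\end{Prop}
\begin{proof}
Passing to subgroups of finite index, we assume that each $\Lambda_i$ has connected Zariski closure. The group $\mf M$ is a connected $K$-group. Its largest solvable normal subgroup is the $K$-subgroup $\mf Z$ with $\mf Z/\mc R(\mf M)=\mc Z(\mf M/\mc R(\mf M))$. Let $q\colon\mf M\to\mf M/\mf Z$ be the quotient map. We claim that $q(\Lambda_1)$ and $q(\Lambda_2)$ are bounded at every place $v$. For $v\notin S$ this holds by assumption.

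Let $v\in S$. Consider the Pl\"ucker embedding of $\Flag(K_v^n)$ in $\mb P(V)$, where $V=\bigotimes_{j=1}^n\bigwedge^jK_v^n$. Push $\mu_1$, $\mu_2$ and the non-zero measure $\nu=\min(\mu_1,\mu_2)$ forward to $\mb P(V)$, and choose $W$ as in Lemma \ref{lem:furstenberg}. The lemma applies to both groups with this same $W$. The stabilizer of $W$ is Zariski closed and contains a finite index subgroup of each $\Lambda_i$, so it contains $\mf M$. We obtain a $K_v$-morphism
\[
\rho\colon\mf M\to\mf{PGL}(W)
\]
for which $\rho(\Lambda_1)$ and $\rho(\Lambda_2)$ are relatively compact.

Since $\nu$ charges $\mb P(W)$, this subspace contains a complete flag. The normal subgroup $\ker\rho$ fixes that flag, so it is solvable and lies in $\mf Z$. Hence $q$ factors through a $K_v$-morphism defined on the closed subgroup $\rho(\mf M)\leqslant\mf{PGL}(W)$. This proves the claim.

By Lemma \ref{lem:kronecker}, each $q(\Lambda_i)$ is finite. It is then trivial, because $\Lambda_i$ has connected Zariski closure. Therefore $\mf M=\mf Z$.
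\end{proof}

Taking $\Lambda_1=\Lambda_2$ and $\mu_1=\mu_2$, we see that $\Zc\Delta$ is solvable for every amenable $\Delta\leqslant\Gamma$. This gives Theorem \ref{B}.

\begin{Def}
A maximal amenable subgroup $\Lambda$ of a group is \textbf{commensurably maximal amenable} if every amenable subgroup containing a finite index subgroup of $\Lambda$ is commensurable with $\Lambda$.
\end{Def}

\begin{Prop}\label{prop:correspondence}
The commensurably maximal amenable subgroups of $\Gamma$ are the groups $\mf H(K(S))$ with $\mf H$ an $S$-cocompactly maximal amenable subgroup of $\mf G$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:normalizer}, the latter are the groups $\Lambda_{\mf B}=\mc N_{\mf G}(\mf B)(K(S))$ with $\mf B$ a maximal core. They are amenable by Corollary \ref{cor:amenable}. Suppose that an amenable group $\Delta\leqslant\Gamma$ contains a finite index subgroup of $\Lambda_{\mf B}$. Then $\Zc\Delta$ is solvable, is normalized by $\Delta$, and contains $\mf B_a$ by Lemma \ref{lem:dense}. Proposition \ref{prop:rigid}\ref{rigid2} gives $\Delta\leqslant\Lambda_{\mf B}$. So $\Lambda_{\mf B}$ is commensurably maximal amenable.

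Conversely, let $\Lambda$ be commensurably maximal amenable. Choose a maximal core $\mf B$ containing the core of the solvable group $\Zc\Lambda$. By Corollary \ref{cor:amenable}, $\Lambda_{\mf B}$ contains a finite index subgroup of $\Lambda$, so the two groups are commensurable. The previous paragraph gives $\Lambda\leqslant\Lambda_{\mf B}$, and equality holds by maximality.
\end{proof}

\subsection{Singularity}

We can now prove the main theorem.

\begin{Thm}\label{thm:singular}
Let $\mf H\leqslant\mf G$ be $S$-cocompactly maximal amenable and $\Lambda=\mf H(K(S))$. If $\mu$ is a $\Lambda$-invariant probability measure on $X_S$ and $\gamma\in\mf G(K)\setminus\mf H(K)$, then $\gamma_*\mu\perp\mu$. In particular, $\Lambda$ is singular in $\Gamma$.
\end{Thm}
\begin{proof}
The group $\Lambda$ is amenable by Corollary \ref{cor:amenable}. Put $\mf B=\mf H^\flat$, so that $\mf B_a\leqslant\Zc\Lambda$ by Lemma \ref{lem:dense}. Let $\gamma\in\mf G(K)$, and suppose that $\mu$ and $\gamma_*\mu$ are not mutually singular. By Proposition \ref{prop:key} for $\Lambda$ and $\gamma\Lambda\gamma^{-1}$, the groups $\mf B_a$ and $\gamma\mf B_a\gamma^{-1}$ generate a solvable group. So $\gamma$ normalizes $\mf B$ by Proposition \ref{prop:rigid}\ref{rigid2}, and $\gamma\in\mf H(K)$ by Lemma \ref{lem:normalizer}.
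\end{proof}

Together with \cite[Theorem A]{BC}, recalled in the introduction, this proves Theorem \ref{C}.

\begin{Rem}\label{rem:sharp}
Let $\mf H$ be any $S$-amenable subgroup of maximal class. Then $\mf H(K(S))$ lies in $\mc N_{\mf G}(\mf H^\flat)(K(S))$, which is singular by Lemma \ref{lem:normalizer} and Theorem \ref{thm:singular}. Hence $\mf H(K(S))$ is singular as soon as it is maximal amenable. This condition is necessary, since an amenable overgroup preserves a probability measure on any compact $\Gamma$-space.
\end{Rem}

\begin{Rem}
Theorem \ref{thm:singular} also holds for the space used in \cite{AC}, namely $Y=\prod_{v\in S}\mf G(K_v)/\mf Q_v(K_v)$ with $\mf Q_v$ a minimal $K_v$-parabolic subgroup. Indeed, $\mf Q_v(K_v)$ is amenable, so it fixes a probability measure $m_v$ on $\Flag(K_v^n)$. Integrating the continuous map $(g_v\mf Q_v(K_v))_v\mapsto\bigotimes_v(g_v)_*m_v$ sends measures on $Y$ to measures on $X_S$. This operation is $\mf G(K)$-equivariant and preserves order and total mass. It therefore sends two measures with a non-zero common minorant to two measures with the same property.
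\end{Rem}

Proposition \ref{prop:key} does not require the ambient group to be a lattice, and this gives a more general result.

\begin{Thm}\label{thm:linear}
Let $\Delta$ be any subgroup of $\mf{GL}_n(K)$. Every commensurably maximal amenable subgroup $\Lambda\leqslant\Delta$ is singular in $\Delta$.
\end{Thm}
\begin{proof}
We use Proposition \ref{prop:key} with $S=\ms R$. First, it shows that $\mf A=\Zc\Lambda$ is solvable. Let $N\geqslant\Lambda$ be the normalizer of $\mf A$ in $\Delta$. For $g\in N$, the solvable group $\langle g\rangle(\Delta\cap\mf A)$ is commensurable with $\Lambda$, so a positive power of $g$ lies in $\mf A$. By Lemma \ref{lem:kronecker}, the image of $N$ in $\mc N_{\mf{GL}_n}(\mf A)/\mf A$ is finite. Hence $N$ is amenable, and $N=\Lambda$.

Let $\mu$ be a $\Lambda$-invariant probability measure on $X_{\ms R}$, and let $\gamma\in\Delta$ be such that $\mu$ and $\gamma_*\mu$ are not mutually singular. Then $\mf A$ and $\gamma\mf A\gamma^{-1}$ generate a connected solvable group $\mf M$. So $\Delta\cap\mf M$ is commensurable with $\Lambda$. It is also Zariski dense in $\mf M$. Therefore $\mf M=\mf A$ and $\gamma\in N=\Lambda$.
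\end{proof}

\section{Two examples}

In both examples $K=\mb Q$ and $S=\{\infty\}$. The first shows the difference between $\mf B$ and $\mf B_a$.

\begin{Ex}
In $\mf{SL}_n$, the upper triangular group $\mf B$ is a maximal core and is its own normalizer. The subgroup $\mf B_a$ is its unipotent radical, and $\mf B_a(\mb Z)$ has finite index in $\mf B(\mb Z)$. Theorem \ref{thm:singular} says that $\mf B(\mb Z)$ is singular in $\mf{SL}_n(\mb Z)$, as was first proved in \cite{BC}.
\end{Ex}

The second shows why maximality in Definition \ref{def:cma} has to be tested on $K$-points.

\begin{Ex}\label{ex:components}
Let $\mf G=\mf{SO}(x_1^2-2x_2^2+x_3^2+x_4^2+x_5^2+x_6^2)$, and consider the tori
\[
\mf B=\mf{SO}(x_1^2-2x_2^2),\qquad
\mf T=\mf B\times\mf{SO}(x_3^2+x_4^2)\times\mf{SO}(x_5^2+x_6^2).
\]
The torus $\mf B$ is $\mb Q$-anisotropic and $\mb R$-split. It is $S$-cocompact in its normalizer, which lies in $\mf O(x_1^2-2x_2^2)\times\mf O_4$. So it is $S$-ample in $\mf G$, and it is a maximal core. The group $\mf H=\mc N_{\mf G}(\mf T)$ has identity component $\mf T$. It is therefore $S$-amenable with core $\mf B$, and it has maximal class.

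The Lie algebra of an algebraic subgroup strictly containing $\mf H$ contains a root space of $\mf T$. It then contains all of them, because the Weyl group of type $D_3$ is transitive on the roots. So the only such subgroup is $\mf G$. As $\mf G(\mb R)\cong\mathrm{SO}(5,1)$ is not amenable, $\mf H$ is maximal under inclusion among $S$-amenable $\mb Q$-subgroups. It thus satisfies the literal definition in \cite{AC}.

However, the cyclic permutation of $x_3,x_4,x_5$ belongs to $\mc N_{\mf G}(\mf B)(\mb Z)$ and does not normalize $\mf T$. Hence $\mf H(\mb Z)$ is a proper subgroup of the amenable group $\mc N_{\mf G}(\mf B)(\mb Z)$, and it is not singular in $\mf G(\mb Z)$.
\end{Ex}

\end{document}
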